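\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\mathop{\rm div}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unique continuation for Lane--Emden systems]{Strong unique continuation and blow-up profiles for Lane--Emden systems with a non-Lipschitz coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


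\begin{abstract}
We construct an Almgren type frequency for elliptic systems whose components have different homogeneities. It yields strong unique continuation and a classification of blow-up profiles for the Lane--Emden system in the whole superlinear range $pq>1$ and in every dimension, also when one exponent is smaller than $1$. In dimension $N\leq 8$ we show that strong unique continuation holds if and only if $pq\geq1$. We give applications to nodal sets and to boundary value problems.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s:intro}

The subject of this paper is the behaviour near a zero of solutions to the Lane--Emden system
\begin{equation}\label{eq:LE}
\begin{cases}
-\Delta u=|v|^{p-1}v,&\text{in }\Omega,\\
-\Delta v=|u|^{q-1}u,&\text{in }\Omega,
\end{cases}
\end{equation}
where $p,q>0$ and $\Omega$ is a connected open subset of $\R^N$, $N\geq2$. This is the model Hamiltonian elliptic system, see \cite{BMT}, and it is called superlinear when $pq>1$. Eliminating $v$, one finds the quasilinear fourth order equation
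\[
\Delta\big(|\Delta u|^{m-2}\Delta u\big)=|u|^{q-1}u,\qquad m=1+\tfrac1p,
\]
so that the threshold $pq=1$ corresponds to the eigenfunctions of the $m$-biharmonic operator.

If $p,q\geq1$, bounded solutions satisfy $|\Delta u|+|\Delta v|\leq C(|u|+|v|)$ and strong unique continuation follows from the linear theory. Superlinearity, however, allows one exponent to be smaller than $1$. For $N\geq5$ this happens even on the critical hyperbola $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. If, say, $p<1$, the coefficient $|v|^{p-1}$ is singular on the nodal set of $v$, and nothing is known about its integrability before the vanishing order of $v$ has been bounded. Our goal is to prove strong unique continuation in this situation.

For the scalar equation $-\Delta u=|u|^{q-1}u$ with $q<1$, unique continuation was proved by Soave and Weth \cite{SW}, R\"uland \cite{Ruland}, and Soave and Terracini \cite{ST}. These results depend on the sign of the nonlinearity, and their analogue for \eqref{eq:LE} with $pq<1$ is false (Remark \ref{r:sharp}). Salda\~na and Tavares \cite{SaT} studied unique continuation for least energy solutions of the Neumann problem for \eqref{eq:LE}. The closest earlier work is due to Moreira dos Santos, Nornberg and Soave \cite{MNS}. They proved unique continuation principles for systems of this type under a superlinearity condition, and applied them to the nonexistence of radial solutions in a ball. To our knowledge, the available results for $\min\{p,q\}<1$ concern vanishing on an open set or special classes of solutions, and leave open whether an arbitrary solution can vanish to infinite order at a point. For recent results on the second order $m$-Laplacian in the plane we refer to \cite{Mercuri}.

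Our starting point is an idea of Felli and Ferrero \cite{FF}. To treat a linear system coming from a higher order fractional equation, they attach one frequency function, in the spirit of \cite{Almgren,GL}, to the pair of unknowns. They show that it has a finite limit, conclude that at least one component has a nontrivial blow-up, and then use the coupling to reach the other component. For \eqref{eq:LE} the two components do not scale in the same way, and we replace their quotient by
\begin{equation}\label{eq:freq-intro}
\cN(r)=\frac{\alpha H_u^{\alpha-1}D_u+\beta H_v^{\beta-1}D_v}{H_u^{\alpha}+H_v^{\beta}},\qquad \frac\alpha\beta=\sqrt{\frac qp},
\end{equation}
where
\[
H_w(r)=r^{1-N}\int_{\partial B_r}w^2\,dS,\qquad D_w(r)=r^{2-N}\int_{\partial B_r}w\,\partial_\nu w\,dS .
\]
The frequency of \cite{FF} has this form with $\alpha=\beta=1$.

The new difficulty is that the coupling terms are not controlled by $L^2$ norms. Passing from $L^2$ to $L^\infty$ costs a power of the frequency itself, which rules out a direct use of Gronwall's lemma. We show instead that $\cN$ is almost monotone on the set $\Sigma$ of radii where the coupling is dominated by the denominator in \eqref{eq:freq-intro}. Conversely, a bound on $\cN$ keeps the smaller radii inside $\Sigma$ (Lemma \ref{l:propagation}). Superlinearity provides a radius at which this loop can be started.

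The method uses neither the sign nor the variational structure of \eqref{eq:LE}, so we work in a more general setting. Let $A$ be a locally Lipschitz field of symmetric positive definite matrices on $\Omega$ and let $L=\dive(A\nabla\,\cdot\,)$. Given $k\geq2$ and $K,p_1,\dots,p_k>0$, we consider the cyclic system of inequalities
\begin{equation}\label{eq:system}
|Lu_i|\leq K\big(|u_i|+|u_{i+1}|^{p_i}\big)\quad\text{a.e. in }\Omega,\qquad i=1,\dots,k,
\end{equation}
where $u_{k+1}=u_1$. A solution is a vector $\bu=(u_1,\dots,u_k)$ with $u_i\in H^1_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$, such that the distributions $Lu_i$ are functions satisfying \eqref{eq:system}. By elliptic regularity $u_i\in W^{2,s}_{\rm loc}(\Omega)$ for all $s<\infty$, and in particular $u_i\in C^1(\Omega)$. We assume one of the following conditions:
\begin{enumerate}
\item[(H1)] $p_1p_2\cdots p_k>1$;
\item[(H2)] $k=2$, $L=\Delta$, $p_1p_2=1$ and $(N-8)\max\{p_1,p_2\}\leq N+4$.
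\end{enumerate}
The last inequality in (H2) is no restriction if $N\leq8$. Polyharmonic Lane--Emden systems with $pq>1$ fall under (H1), the iterated Laplacians being taken as additional components.

We first show that, at every common zero, some component has a harmonic polynomial as its blow-up.

\begin{Theorem}\label{t:asym}
Assume {\rm(H1)} or {\rm(H2)}. Let $\bu\not\equiv0$ be a solution to \eqref{eq:system} and let $x_0\in\Omega$ be such that $\bu(x_0)=0$. Then there exist an index $i$, an integer $\ell\geq1$ and a homogeneous polynomial $P\not\equiv0$ of degree $\ell$ such that $\dive(A(x_0)\nabla P)=0$ and
\[
u_i(x_0+x)=P(x)+O\big(|x|^{\ell+1/2}\big)\quad\text{as }x\to0 .
\]
\end{Theorem}

By a solution to \eqref{eq:LE} we mean a locally bounded distributional solution; such solutions are of class $C^2$. For \eqref{eq:LE}, our assumptions read
\begin{equation}\label{eq:range}
pq>1,\qquad\text{or}\qquad pq=1\ \text{ and }\ (N-8)\max\{p,q\}\leq N+4,
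\end{equation}
and the profile of the second component can be identified as well.

\begin{Theorem}\label{t:profiles}
Assume \eqref{eq:range}. Let $(u,v)\not\equiv(0,0)$ solve \eqref{eq:LE} and let $u(x_0)=v(x_0)=0$. Up to exchanging $(u,q)$ with $(v,p)$, there exist $\e>0$ and a homogeneous harmonic polynomial $P\not\equiv0$ of degree $\ell\geq1$ such that, as $x\to0$,
\[
u(x_0+x)=P(x)+O\big(|x|^{\ell+1/2}\big),\qquad
v(x_0+x)=Q(x)+W(x)+O\big(|x|^{d+\e}\big).
\]
Here $d=q\ell+2$, $Q$ is a harmonic polynomial of degree less than $d$ (possibly zero), and $W$ is a solution to $-\Delta W=|P|^{q-1}P$ of the form
\[
W(x)=|x|^d\Big(\Psi\big(\tfrac x{|x|}\big)+Y\big(\tfrac x{|x|}\big)\log|x|\Big),
\]
where $\Psi\in C^2(\mathbb S^{N-1})$ and $Y$ is a spherical harmonic of degree $d$, with $Y=0$ if $d\notin\N$.
\end{Theorem}

It follows that strong unique continuation holds under an assumption on one component only.

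\begin{Theorem}\label{t:sucp}
Assume \eqref{eq:range} and let $(u,v)$ solve \eqref{eq:LE}. If, for some $x_0\in\Omega$,
\[
u(x)=O(|x-x_0|^n)\quad\text{as }x\to x_0\text{ for every }n\in\N,
\]
then $u\equiv v\equiv0$ in $\Omega$. The same is true if the assumption is made on $v$.
\end{Theorem}

\begin{remark}\label{r:sharp}
Theorem \ref{t:sucp} fails whenever $pq<1$, as an elementary example shows. Let $a=\frac{2(p+1)}{1-pq}$ and $b=\frac{2(q+1)}{1-pq}$, and let $c_1,c_2>0$ solve $a(a-1)c_1=c_2^p$, $b(b-1)c_2=c_1^q$. Then
\[
u=c_1(x_1)_+^a,\qquad v=-c_2(x_1)_+^b
\]
solve \eqref{eq:LE} in $\R^N$ and vanish on a half-space. Therefore, \emph{for $N\leq8$, system \eqref{eq:LE} has the strong unique continuation property if and only if $pq\geq1$}.

For $N\geq9$, the only case we do not decide is $pq=1$ with $\max\{p,q\}>\frac{N+4}{N-8}$. There, Proposition \ref{p:alternative} shows that if both components vanish to infinite order at $x_0$, then they are $O(\exp(-|x-x_0|^{-\theta}))$ for some $\theta>0$.
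\end{remark}

We next turn to nodal sets. We call a set $j$-rectifiable if it is covered by countably many Lipschitz images of subsets of $\R^j$.

\begin{Theorem}\label{t:nodal}
\begin{enumerate}[\rm(i)]
\item Assume {\rm(H1)} or {\rm(H2)} and let $\bu\not\equiv0$ solve \eqref{eq:system}. Then the set $\{\bu=0\}$ is $(N-1)$-rectifiable and the set $\cS=\{\bu=0,\ \nabla\bu=0\}$ is $(N-2)$-rectifiable.
\item Assume \eqref{eq:range} and let $(u,v)\not\equiv(0,0)$ solve \eqref{eq:LE}. Then $\{u=0\}$ and $\{v=0\}$ are $(N-1)$-rectifiable. In particular, neither component vanishes on a set of positive Lebesgue measure.
\end{enumerate}
\end{Theorem}

Since Lipschitz coefficients are allowed, we also obtain unique continuation from the boundary.

\begin{Theorem}\label{t:boundary}
Let $pq>1$ and let $\Gamma$ be an open portion of $\partial\Omega$ near which $\Omega$ is a domain of class $C^3$. Let $(u,v)\not\equiv(0,0)$ solve \eqref{eq:LE}, with $u,v\in C^1(\Omega\cup\Gamma)$. Suppose that each of $u,v$ satisfies either the homogeneous Dirichlet condition or the homogeneous Neumann condition on $\Gamma$. Then $|u|+|v|$ does not vanish to infinite order at any point of $\Gamma$, and the set
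\[
\{x\in\Gamma:\ u=v=\partial_\nu u=\partial_\nu v=0\}
\]
has zero surface measure.
\end{Theorem}

Section \ref{s:mono} contains the monotonicity argument. It shows that the frequency has a finite limit, except possibly when $p_1\cdots p_k=1$ and the solution is exponentially flat. In Section \ref{s:threshold} we exclude this exception under (H2). The blow-up analysis and the proofs of Theorems \ref{t:asym}--\ref{t:sucp} are in Section \ref{s:blowup}, and Theorems \ref{t:nodal} and \ref{t:boundary} are proved in Section \ref{s:appl}.

\section{The monotonicity argument}\label{s:mono}

In this section we only assume that $\kappa:=(p_1\cdots p_k)^{1/k}\geq1$. By the definition of $\kappa$, we can fix $\alpha_1,\dots,\alpha_k\geq2$ such that
\begin{equation}\label{eq:alpha}
p_i\alpha_i=\kappa\,\alpha_{i+1},\qquad i=1,\dots,k,\qquad \alpha_{k+1}=\alpha_1 .
\end{equation}
Let $\bu$ be a solution to \eqref{eq:system} which vanishes at $x_0$, but not identically in a neighbourhood of $x_0$. After an affine change of variables, $x_0=0$ and $A(0)=I$. We write $B_r=\{|x|<r\}$, $S_r=\partial B_r$, $\nu=x/|x|$, and we set
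\[
M(r)=\max_{i}\,\max_{\overline{B_r}}|u_i|^{\alpha_i},\qquad
m_i(r)=rM(r)^{\kappa/\alpha_i},\qquad
\omega(r)=r^2M(r)^{2\kappa-2}.
\]
These functions are continuous, nondecreasing and positive for small $r>0$, and they tend to $0$ with $r$. We work with $0<r\leq r_0$, where $r_0\leq1$ is such that $\overline{B_{r_0}}\subset\Omega$ and $M(r_0)\leq1$; it will be decreased finitely many times. Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $N$, $K$, $A$ and the exponents.

By \eqref{eq:system} and \eqref{eq:alpha} we can write
\begin{equation}\label{eq:f}
f_i:=Lu_i=a_iu_i+g_i,\qquad |a_i|\leq K,\qquad |g_i|\leq K|u_{i+1}|^{p_i}\leq \frac Kr\,m_i(r)\quad\text{in }\overline{B_r}.
\end{equation}
We also note that
\begin{equation}\label{eq:m}
m_i^{2\alpha_i}\leq\omega M^2 .
\end{equation}
Let $\mu=A\nu\cdot\nu$ and
\begin{align*}
H_i(r)&=r^{1-N}\int_{S_r}\mu u_i^2\,dS, &
E_i(r)&=r^{2-N}\int_{B_r}A\nabla u_i\cdot\nabla u_i\,dx,\\
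D_i(r)&=r^{2-N}\int_{S_r}u_i\,A\nabla u_i\cdot\nu\,dS, &
J_i(r)&=r^{3-N}\int_{S_r}\mu^{-1}(A\nabla u_i\cdot\nu)^2\,dS .
\end{align*}
We put $G_i=H_i+E_i+m_i^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
D_i^2\leq H_iJ_i .
\end{equation}
The first lemma collects the usual computations for a single equation, as in \cite{GL}, keeping track of the source term.

\begin{Lemma}\label{l:single}
If $r_0$ is small, the functions $H_i$ and $D_i$ are locally absolutely continuous in $(0,r_0]$ and
\begin{gather}
G_i\leq2(D_i+H_i+m_i^2),\qquad |D_i|\leq2G_i,\label{eq:G}\\
H_i'=\frac2rD_i+O(H_i),\qquad D_i'=\frac2rJ_i+O(G_i)\quad\text{a.e.},\label{eq:der}\\
H_i(\rho)\leq C\big(H_i(r)+m_i(r)^2\big)\quad\text{for }0<\rho\leq r\leq r_0.\label{eq:Hmono}
\end{gather}
\end{Lemma}

\begin{proof}
We drop the index $i$. Integrating $\dive(u^2x)$ over $B_r$ we find
\[
(N-1)\int_{B_r}u^2\,dx\leq r\int_{S_r}u^2\,dS+r^2\int_{B_r}|\nabla u|^2\,dx .
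\]
Together with \eqref{eq:f}, this gives for a.e. $r$
\begin{equation}\label{eq:fL2}
r^{-N}\int_{B_r}u^2\,dx+r^{2-N}\int_{B_r}f^2\,dx+r^{3-N}\int_{S_r}f^2\,dS\leq CG .
\end{equation}
By the divergence theorem, $D-E=r^{2-N}\int_{B_r}uf\,dx$. Hence $D$ is locally absolutely continuous and, by \eqref{eq:fL2},
\begin{equation}\label{eq:DE}
|D-E|\leq CrG,\qquad (D-E)'=O(G).
\end{equation}
For small $r_0$, the first estimate implies \eqref{eq:G}.

Next, $\int_{S_r}\mu u^2\,dS=\int_{B_r}\dive(u^2A\nu)\,dx$, while $\dive(A\nu)=\frac{N-1}{|x|}+O(1)$ and $\mu=1+O(|x|)$. Differentiating in $r$ we obtain the formula for $H'$.

The field $Z=Ax/\mu$ is Lipschitz, with $Z\cdot\nu=|x|$ and $DZ=I+O(|x|)$. Therefore, if $e=A\nabla u\cdot\nabla u$,
\[
\dive\big(eZ-2(Z\cdot\nabla u)A\nabla u\big)=\big(N-2+O(|x|)\big)e-2f\,Z\cdot\nabla u .
\]
Integration over $B_r$ yields the Pohozaev type identity
\[
r\int_{S_r}e\,dS=2r\int_{S_r}\frac{(A\nabla u\cdot\nu)^2}{\mu}\,dS+\big(N-2+O(r)\big)\int_{B_r}e\,dx-2\int_{B_r}f\,Z\cdot\nabla u\,dx .
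\]
From this and \eqref{eq:fL2} we get $E'=\frac2rJ+O(G)$, and the formula for $D'$ follows from \eqref{eq:DE}.

Finally, \eqref{eq:DE} gives $D\geq-Cr(H+m^2)$ for small $r$, so that $H'\geq-C(H+m^2)$. Since $m$ is nondecreasing, \eqref{eq:Hmono} follows from Gronwall's lemma.
\end{proof}

We now define
\[
\cH=\sum_{i=1}^kH_i^{\alpha_i},\qquad \cD=\sum_{i=1}^k\alpha_iH_i^{\alpha_i-1}D_i,\qquad \cN=\frac{\cD}{\cH}\quad\text{on }\{\cH>0\}.
\]
As $\alpha_i\geq2$, these functions are locally absolutely continuous, even if some $H_i$ vanishes. By \eqref{eq:der},
\begin{equation}\label{eq:logH}
r(\log\cH)'=2\cN+O(r)\quad\text{a.e. in }\{\cH>0\}.
\end{equation}
The radii at which the coupling is harmless form the set
\[
\Sigma=\big\{r\in(0,r_0]:\ \omega(r)M(r)^2\leq\cH(r)\big\}\subset\{\cH>0\}.
\]

\begin{Lemma}\label{l:mono}
Let $\Lambda=3\sum_i\alpha_i$. Then $\cN+\Lambda\geq1$ in $\Sigma$ and
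\[
\cN'\geq-C(\cN+\Lambda)\quad\text{a.e. in }\Sigma .
\]
\end{Lemma}

\begin{proof}
Let $\cG=\sum_i\alpha_iH_i^{\alpha_i-1}G_i$. Then $2\cH\leq\cG$ and, by \eqref{eq:G}, $|\cD|\leq2\cG$. In $\Sigma$ we have $H_i^{\alpha_i-1}m_i^2\leq H_i^{\alpha_i}+m_i^{2\alpha_i}\leq2\cH$, by \eqref{eq:m}. Hence \eqref{eq:G} gives
\begin{equation}\label{eq:cG}
2\cH\leq\cG\leq2(\cD+\Lambda\cH)\quad\text{in }\Sigma,
\end{equation}
which proves the first claim. By \eqref{eq:der}, \eqref{eq:G} and \eqref{eq:CS},
\begin{align*}
\cD'&=\frac2r\sum_i\Big(\alpha_i(\alpha_i-1)H_i^{\alpha_i-2}D_i^2+\alpha_iH_i^{\alpha_i-1}J_i\Big)+O(\cG)\\
&\geq\frac2r\sum_i\alpha_i^2H_i^{\alpha_i-2}D_i^2-C\cG\ \geq\ \frac2r\,\frac{\cD^2}{\cH}-C\cG .
\end{align*}
The last step is the Cauchy--Schwarz inequality applied to $\cD=\sum_iH_i^{\alpha_i/2}\cdot\alpha_iH_i^{\alpha_i/2-1}D_i$. Using \eqref{eq:logH} we obtain
\[
\cN'=\frac{\cD'}{\cH}-\cN(\log\cH)'\geq-C\frac{\cG}{\cH}-C|\cN|\geq-C\frac\cG\cH,
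\]
and we conclude by \eqref{eq:cG}.
\end{proof}

To decide whether a radius lies in $\Sigma$ we have to compare $M^2$ with $\cH$. We set $\sigma=N\max_i\alpha_i$.

\begin{Lemma}\label{l:sup}
For $0<r\leq r_0$ and $0<\eta\leq1$ we have $\cH(r)\leq CM(r)^2$ and
\begin{equation}\label{eq:sup}
M(e^{-\eta}r)^2\leq C\eta^{-\sigma}\big(\cH(r)+\omega(r)M(r)^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
The first inequality is immediate. If $|x|\leq e^{-\eta}r$, the ball with centre $x$ and radius $\eta r/2$ is contained in $B_r$. We apply in this ball the local boundedness estimate \cite[Theorem 8.17]{GT} to $Lu_i-a_iu_i=g_i$. By \eqref{eq:f} and \eqref{eq:Hmono},
\[
u_i(x)^2\leq C(\eta r)^{-N}\int_{B_r}u_i^2\,dx+Cm_i(r)^2\leq C\eta^{-N}\big(H_i(r)+m_i(r)^2\big).
\]
It remains to raise this to the power $\alpha_i$ and to use \eqref{eq:m}.
\end{proof}

The next lemma is the core of the argument: slow decay of $M$ across one thin annulus bounds the frequency at all smaller scales.

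\begin{Lemma}\label{l:propagation}
There exists $\eta_0\in(0,1)$ with the following property. Suppose that $0<\eta\leq\eta_0$, $0<r_1\leq r_0$ and
\begin{equation}\label{eq:start}
\omega(r_1)\leq\eta^{3\sigma},\qquad M(r_1)\leq2M(e^{-3\eta}r_1).
\end{equation}
Then $(0,r_1]\subset\Sigma$ and
\begin{equation}\label{eq:MH}
M(r)^2\leq C\eta^{-2\sigma}\cH(r)\quad\text{for all }r\in(0,r_1].
\end{equation}
\end{Lemma}

\begin{proof}
All the constants below are independent of $\eta$. We observe first that, if $\eta_0$ is small, at any $r\leq r_1$ where the inequality in \eqref{eq:MH} holds we have
\begin{equation}\label{eq:strict}
0<\omega(r)M(r)^2\leq C\eta^\sigma\cH(r)\leq\tfrac12\cH(r).
\end{equation}

\emph{Step 1.} Let $r\in[e^{-2\eta}r_1,r_1]$. By \eqref{eq:start} and \eqref{eq:sup},
\[
M(r_1)^2\leq4M(e^{-\eta}r)^2\leq C\eta^{-\sigma}\cH(r)+C\eta^{2\sigma}M(r_1)^2 .
\]
For small $\eta_0$ the last term is absorbed, so that $M(r_1)^2\leq C\eta^{-\sigma}\cH(r)$. Thus \eqref{eq:MH} and \eqref{eq:strict} hold in $[e^{-2\eta}r_1,r_1]$. Moreover $\cH(r_1)\leq CM(r_1)^2\leq C\eta^{-\sigma}\cH(e^{-\eta}r_1)$. Integrating \eqref{eq:logH} with respect to $dr/r$, we find $r_2\in[e^{-\eta}r_1,r_1]$ such that
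\[
\cN(r_2)+\Lambda\leq C\eta^{-1}\log(1/\eta)\leq C\eta^{-2}.
\]

\emph{Step 2.} Let $\rho=\inf\{r\in(0,r_1]:[r,r_1]\subset\Sigma\}$, so that $\rho\leq e^{-2\eta}r_1$. By Lemma \ref{l:mono} the function $e^{Cr}(\cN+\Lambda)$ is nondecreasing in $(\rho,r_1]$. Hence $\cN\leq C\eta^{-2}$ in $(\rho,r_2]$.

Let $r\in(\rho,e^{-2\eta}r_1]$ and $r'=e^{\eta^2}r$. Then $r'\leq r_2$, and \eqref{eq:logH} gives $\cH(r')\leq C\cH(r)$. Since $r'\in\Sigma$, estimate \eqref{eq:sup}, with $r'$ and $\eta^2$ in place of $r$ and $\eta$, yields
\[
M(r)^2\leq C\eta^{-2\sigma}\cH(r')\leq C\eta^{-2\sigma}\cH(r).
\]
Therefore \eqref{eq:MH} and \eqref{eq:strict} hold in $(\rho,r_1]$. If $\rho$ were positive, \eqref{eq:strict} would hold at $\rho$ by continuity. Then $\Sigma$ would contain a neighbourhood of $\rho$, against the definition of $\rho$. Hence $\rho=0$.
\end{proof}

A radius satisfying \eqref{eq:start} is provided by a variant of Borel's growth lemma for monotone functions.

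\begin{Proposition}\label{p:alternative}
One of the following alternatives holds.
\begin{enumerate}[\rm(i)]
\item $\cH(r)>0$ for small $r$, the limit $\gamma=\lim_{r\to0^+}\cN(r)$ exists and is finite, and
\begin{equation}\label{eq:order}
\lim_{r\to0^+}\frac{\log M(r)}{\log r}=\gamma .
\end{equation}
\item $\kappa=1$ and there exists $\theta>0$ such that $M(r)\leq\exp(-r^{-\theta})$ for all small $r$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\eta(r)=\omega(r)^{1/(3\sigma)}$ and decrease $r_0$ so that $\eta(r_0)\leq\eta_0$.

Suppose that $M(r_1)\leq2M(e^{-3\eta(r_1)}r_1)$ for some $r_1\in(0,r_0]$. Then Lemma \ref{l:propagation} applies with $\eta=\eta(r_1)$. By Lemma \ref{l:mono}, the function $e^{Cr}(\cN+\Lambda)$ is positive and nondecreasing in $(0,r_1]$, so that $\cN$ has a finite limit $\gamma$. By \eqref{eq:logH}, $\log\cH(r)/\log r\to2\gamma$. Since $\cH$ and $M^2$ are comparable by Lemmas \ref{l:sup} and \ref{l:propagation}, we obtain (i).

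Otherwise $M(e^{-3\eta(r)}r)<\frac12M(r)$ for every $r\in(0,r_0]$. Given such an $r$, let $\rho_0=r$ and $\rho_{j+1}=e^{-3\eta(\rho_j)}\rho_j$. Then $M(\rho_j)\leq2^{-j}$ for all $j$.

If $\kappa>1$, it follows that $\eta(\rho_j)\leq2^{-j(2\kappa-2)/(3\sigma)}$ is summable. Hence $\rho_j$ converges to some $\rho_\infty>0$ with $M(\rho_\infty)=0$, which is impossible.

Thus $\kappa=1$, and $\eta(\rho_j)\leq r^{2/(3\sigma)}$. Consequently $\rho_j\geq r/2$ as long as $j\leq cr^{-2/(3\sigma)}$, where $c=\frac13\log2$. This gives $M(r/2)\leq2^{1-cr^{-2/(3\sigma)}}$, and (ii) holds with $\theta=1/(3\sigma)$.
\end{proof}

\section{The threshold case}\label{s:threshold}

Here we exclude alternative (ii) of Proposition \ref{p:alternative} under (H2). Proving exponential flatness first and then using a weight $\exp(\tau|x|^{-\beta})$ is a known strategy for linear equations, see \cite{Hormander83,Regbaoui}. Because of the nonlinear coupling, the two components have to be measured in different Lebesgue spaces.

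Let $\beta>0$, $\psi(x)=|x|^{-\beta}-1$ and $\mathcal A=\{\frac12\leq|x|\leq2\}$. We denote by $\|\cdot\|_s$ the norm of $L^s(\R^N)$. If $\xi\perp\nabla\psi$ and $|\xi|=|\nabla\psi|$, then
\[
D^2\psi(\xi,\xi)+D^2\psi(\nabla\psi,\nabla\psi)=\beta^2|x|^{-\beta-2}|\nabla\psi|^2>0 .
\]
Hence H\"ormander's Carleman estimate \cite[Theorem 8.3.1]{Hormander} applies: for all large $\tau$ and all $w\in H^2(\R^N)$ supported in $\mathcal A$,
\begin{equation}\label{eq:hormander}
\tau^{3/2}\|e^{\tau\psi}w\|_2+\tau^{1/2}\|e^{\tau\psi}\nabla w\|_2\leq C\|e^{\tau\psi}\Delta w\|_2 .
\end{equation}
We deduce an $L^s$ version by localizing at scale $\tau^{-1/2}$, a device familiar from \cite{KT}.

\begin{Lemma}\label{l:carleman}
Let $2\leq s<\infty$ and $\delta=\frac12-\frac1s$. There exist $C,\tau_0>0$, depending only on $N,\beta,s$, such that
\[
\|e^{\tau\psi}w\|_s\leq C\tau^{\frac{(N-2)\delta}2-\frac32}\,\|e^{\tau\psi}(\Delta-a)w\|_s
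\]
for all $\tau\geq\tau_0$, all measurable $a$ with $|a|\leq1$, and all $w\in W^{2,s}(\R^N)$ supported in $\mathcal A$.
\end{Lemma}

\begin{proof}
Set $\|\phi\|_{s,\tau}=\|\phi\|_s+\tau^{-1}\|\nabla\phi\|_s$ and
\[
\cP=e^{\tau\psi}(\Delta-a)e^{-\tau\psi}=\Delta-2\tau\nabla\psi\cdot\nabla+\tau^2|\nabla\psi|^2-\tau\Delta\psi-a .
\]
For large $\tau$, \eqref{eq:hormander} gives
\begin{equation}\label{eq:L2}
\tau^{3/2}\|\phi\|_{2,\tau}\leq C\|\cP\phi\|_2\quad\text{for all $\phi\in H^2(\R^N)$ supported in }\mathcal A .
\end{equation}
This settles the case $s=2$. Let $s>2$, $U=e^{\tau\psi}w$ and $F=\cP U$.

\emph{Step 1: localization.} Let $R\geq1$ and $h=R\tau^{-1/2}$. Let $\{\chi_j\}$ be a smooth partition of unity associated with a lattice of cubes of side $h$, with $|\nabla^n\chi_j|\leq Ch^{-n}$ for $n\leq2$. We write $i\sim j$ if the supports of $\chi_i$ and $\chi_j$ meet; each $j$ has a number of neighbours bounded in terms of $N$. The functions $U_j=\chi_jU$ satisfy
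\begin{equation}\label{eq:comm}
|\cP U_j-\chi_jF|\leq CR^{-1}\tau^{3/2}\sum_{i\sim j}\big(|U_i|+\tau^{-1}|\nabla U_i|\big).
\end{equation}
Let $y_j=\|\cP U_j\|_2$; only finitely many of these numbers are nonzero. By \eqref{eq:comm}, \eqref{eq:L2} and H\"older's inequality,
\[
y_j\leq Ch^{N\delta}\|\chi_jF\|_s+CR^{-1}\sum_{i\sim j}y_i .
\]
We take $\ell^s$ norms and fix $R$ so large that the last term is absorbed. Allowing constants to depend on $R$ from now on, we get
\begin{equation}\label{eq:y}
\Big(\sum_jy_j^s\Big)^{1/s}\leq C\tau^{-N\delta/2}\|F\|_s .
\end{equation}

\emph{Step 2: constant coefficients.} Let $\zeta=\tau\nabla\psi(z)$ for some $z\in\mathcal A$, so that $|\zeta|$ is comparable with $\tau$. The operator $\cP_\zeta=\Delta-2\zeta\cdot\nabla+|\zeta|^2$ has symbol $\mathfrak p(\xi)=|\zeta|^2-|\xi|^2-2i\zeta\cdot\xi$. We claim that, for compactly supported $\phi\in W^{2,s}(\R^N)$,
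\begin{equation}\label{eq:frozen}
\|\phi\|_{s,\tau}\leq C\tau^{(N-1)\delta-\frac32}\big(\|\cP_\zeta\phi\|_2+\tau^{3/2}\|\phi\|_2\big)+C\tau^{-2}\|\cP_\zeta\phi\|_s .
\end{equation}
We split $\phi=\phi_0+\phi_1$ by a smooth Fourier cut-off at scale $|\zeta|$, so that $\widehat\phi_0$ is supported in $\{|\xi|\leq3|\zeta|\}$ and $\widehat\phi_1$ in $\{|\xi|\geq2|\zeta|\}$. On the second set $|\mathfrak p(\xi)|\geq\frac34|\xi|^2$, and Mikhlin's multiplier theorem gives $\|\phi_1\|_{s,\tau}\leq C\tau^{-2}\|\cP_\zeta\phi\|_s$.

To estimate $\phi_0$ we note that
\[
\big|\{|\xi|\leq3|\zeta|:\ |\mathfrak p(\xi)|\leq t\}\big|\leq C\tau^{N-4}t^2\quad\text{for all }t>0 .
\]
This is trivial if $t\geq|\zeta|^2/4$. For smaller $t$, the component of $\xi$ along $\zeta$ lies in an interval of length $Ct/\tau$, and once this component is fixed so does the modulus of the orthogonal component. Since $1/\delta>2$, summing over the dyadic values $t=2^n\tau^{3/2}$, $n\geq0$, we obtain
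\[
\int_{|\xi|\leq3|\zeta|}\big(|\mathfrak p(\xi)|+\tau^{3/2}\big)^{-1/\delta}\,d\xi\leq C\tau^{N-1-\frac3{2\delta}} .
\]
The conjugate exponent of $s$ satisfies $\frac1{s'}=\frac12+\delta$. Therefore the Hausdorff--Young and H\"older inequalities give
\[
\|\phi_0\|_{s,\tau}\leq C\|\widehat\phi_0\|_{s'}\leq C\tau^{(N-1)\delta-\frac32}\big\|(|\mathfrak p|+\tau^{3/2})\widehat\phi\,\big\|_2,
\]
and \eqref{eq:frozen} follows from Plancherel's theorem.

\emph{Step 3: conclusion.} If $U_j\not\equiv0$, we choose $z$ in its support. Then
\[
|(\cP-\cP_\zeta)U_j|\leq C\tau^{3/2}\big(|U_j|+\tau^{-1}|\nabla U_j|\big).
\]
Combining this with \eqref{eq:frozen}, \eqref{eq:L2} and \eqref{eq:comm}, we find
\[
\|U_j\|_{s,\tau}\leq C\tau^{(N-1)\delta-\frac32}y_j+C\tau^{-2}\|\chi_jF\|_s+C\tau^{-1/2}\sum_{i\sim j}\|U_i\|_{s,\tau}.
\]
We take $\ell^s$ norms, absorb the last term for large $\tau$, and use \eqref{eq:y}. Since $\|U\|_s^s\leq C\sum_j\|U_j\|_s^s$ and $-2\leq\frac{(N-2)\delta}2-\frac32$, the lemma follows.
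\end{proof}

\begin{Proposition}\label{p:threshold}
Under {\rm(H2)}, alternative {\rm(ii)} of Proposition \ref{p:alternative} does not occur.
\end{Proposition}

\begin{proof}
Relabelling the components, we may assume that $p_2=q\geq1$ and $p_1=1/q$. By \eqref{eq:alpha}, a different choice of the $\alpha_i$ only replaces $M$ by a power of $M$, so we may take $\alpha_1=2q$ and $\alpha_2=2$. Suppose that $0<M(r)\leq\exp(-r^{-\theta})$ for small $r$, and let $\beta=\theta/4$.

For $t>0$, the function $M(r)\exp(tr^{-2\beta})$ tends to $0$ as $r\to0^+$. Hence it attains its maximum over $(0,r_0]$ at some $\rho=\rho(t)$. As $M\leq1$, we have $\rho^{-2\beta}\geq r^{-2\beta}+t^{-1}\log M(r)$ for every $r\in(0,r_0]$. Thus $\rho\to0$ as $t\to\infty$, and
\[
T:=t\rho^{-2\beta}\to\infty,\qquad \e:=K\rho^2\to0 .
\]
Below, $t$ is large and $C,c>0$ denote constants independent of $t$. The functions
\[
u(x)=M(\rho)^{-\frac1{2q}}u_1(\rho x),\qquad v(x)=M(\rho)^{-\frac12}u_2(\rho x)
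\]
satisfy in $B_4$, for some $\tilde a_1,\tilde a_2$ with $|\tilde a_i|\leq\e$,
\begin{equation}\label{eq:scaled}
|\Delta u-\tilde a_1u|\leq\e|v|^{1/q},\qquad|\Delta v-\tilde a_2v|\leq\e|u|^q .
\end{equation}
By the choice of $\rho$,
\[
\max\{|u(x)|^{2q},|v(x)|^2\}\leq\frac{M(\rho|x|)}{M(\rho)}\leq e^{-T(|x|^{-2\beta}-1)}=e^{-2T\psi-T\psi^2}\quad\text{for }0<|x|\leq4 .
\]
The maximum of the left-hand side over $\overline{B_1}$ equals $1$. By the last inequality, it is attained at a point $\bar x$ with $|\bar x|=1$. Setting $U=e^{T\psi/q}u$ and $V=e^{T\psi}v$, we thus have
\begin{equation}\label{eq:UV}
|U|^{2q},\,|V|^2\leq e^{-T\psi^2},\qquad\max\{|U(\bar x)|,|V(\bar x)|\}=1 .
\end{equation}
On balls of radius $1/T$ centred in $\mathcal A$, the oscillations of $T\psi$ and $T\psi^2$ are bounded. Interior gradient estimates for \eqref{eq:scaled} in these balls give
\begin{equation}\label{eq:gradUV}
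e^{T\psi/q}|\nabla u|\leq CTe^{-T\psi^2/(2q)},\qquad e^{T\psi}|\nabla v|\leq CTe^{-T\psi^2/2}\qquad\text{in }\mathcal A .
\end{equation}

Let $\chi$ be a smooth function supported in $\mathcal A$, with $0\leq\chi\leq1$ and $\chi=1$ on $\{\frac34\leq|x|\leq\frac32\}$. Outside this last set $\psi^2\geq c$. Hence \eqref{eq:scaled}--\eqref{eq:gradUV} imply that, in $\mathcal A$,
\begin{align*}
e^{T\psi/q}|(\Delta-\tilde a_1)(\chi u)|&\leq\e|\chi V|^{1/q}+Ce^{-cT},\\
e^{T\psi}|(\Delta-\tilde a_2)(\chi v)|&\leq\e|\chi U|^{q}+Ce^{-cT}.
\end{align*}
Let $X=\|\chi U\|_{2q}^q$ and $X'=\|\chi V\|_2$. We apply Lemma \ref{l:carleman} to $\chi u$ with $s=2q$, $\tau=T/q$, and to $\chi v$ with $s=2$, $\tau=T$. This yields
\[
X\leq CT^{\frac{(N-2)(q-1)}4-\frac{3q}2}\big(\e^qX'+e^{-cT}\big),\qquad X'\leq CT^{-\frac32}\big(\e X+e^{-cT}\big).
\]
The sum of the two exponents of $T$ is $\frac14\big((N-8)q-(N+4)\big)$, which is nonpositive by (H2). Therefore $X\leq C\e^{q+1}X+Ce^{-cT}$. Since $\e\to0$, we conclude that $X+X'\leq Ce^{-cT}$.

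On the other hand, $|\nabla U|+|\nabla V|\leq CT$ in $\mathcal A$ by \eqref{eq:UV} and \eqref{eq:gradUV}. So one of $|U|,|V|$ is at least $\frac12$ in the ball with centre $\bar x$ and radius $c/T$, and $X+X'\geq cT^{-N/2}$. This is a contradiction for large $t$.
\end{proof}

\section{Blow-up analysis}\label{s:blowup}

We need an expansion lemma of a type going back to Bers \cite{Bers} and Caffarelli and Friedman \cite{CF}. We include the short proof.

\begin{Lemma}\label{l:expansion}
Let $b>1$, $b\notin\N$, and let $w$ be a continuous function of class $W^{2,N}$ near $0$ such that $\|\Delta w\|_{L^N(B_r)}=O(r^{b-1})$ as $r\to0^+$. Then $w=Q+O(|x|^b)$ as $x\to0$, for some harmonic polynomial $Q$ of degree less than $b$.
\end{Lemma}

\begin{proof}
Let $\rho_j=2^{-j}\rho_0$, with $\rho_0$ small, and let $h_j$ be the harmonic function in $B_{\rho_j}$ which agrees with $w$ on $S_{\rho_j}$. By Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}, $|w-h_j|\leq C\rho_j^b$ in $B_{\rho_j}$. Hence the harmonic functions $e_0=h_0$ and $e_j=h_j-h_{j-1}$ satisfy $|e_j|\leq C\rho_j^b$ in $B_{\rho_j}$.

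Let $n$ be the integer part of $b$ and let $T_j$ be the Taylor polynomial of $e_j$ at $0$ of degree $n$. It is harmonic, and its coefficients of degree $l$ are bounded by $C\rho_j^{b-l}$. Thus $Q=\sum_jT_j$ is a harmonic polynomial of degree at most $n$. Moreover
\begin{align*}
|e_j(x)-T_j(x)|&\leq C\rho_j^{b-n-1}|x|^{n+1}&&\text{if }|x|\leq\rho_j/2,\\
|T_j(x)|&\leq C\rho_j^{b-n}|x|^n&&\text{if }|x|\geq\rho_j/2 .
\end{align*}
For $\rho_J/4\leq|x|\leq\rho_J/2$ we write
\[
w-Q=(w-h_J)+\sum_{j\leq J}(e_j-T_j)-\sum_{j>J}T_j .
\]
Since $n<b<n+1$, each of the three terms is $O(|x|^b)$.
\end{proof}

\begin{Lemma}\label{l:blowup}
Assume {\rm(H1)} or {\rm(H2)}, and let $\bu$ be as in Section \ref{s:mono}. Then $\gamma=\lim_{r\to0^+}\cN(r)$ exists, and there is an index $i$ such that $\ell=\gamma/\alpha_i$ is a positive integer and
\[
u_i=P+O\big(|x|^{\ell+1/2}\big)\quad\text{as }x\to0,
\]
with $P\not\equiv0$ a homogeneous harmonic polynomial of degree $\ell$.
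\end{Lemma}

\begin{proof}
By Propositions \ref{p:alternative} and \ref{p:threshold}, the limit $\gamma$ exists and \eqref{eq:order} holds. As $\bu$ is of class $C^1$ and $\bu(0)=0$, we have $\gamma>0$.

Fix $i$ and put $\ell_i=\gamma/\alpha_i$. Choose $b>0$ such that $\ell_i-\frac12<b<\ell_i$ and $[b,\ell_i)$ contains no integer. By \eqref{eq:order}, \eqref{eq:f} and $\kappa\geq1$, we have $|u_i|+|Lu_i|=O(|x|^b)$. The interior $W^{2,N}$ estimates \cite[Theorem 9.11]{GT}, rescaled to $B_{2r}$, give
\[
r\|D^2u_i\|_{L^N(B_r)}+\|\nabla u_i\|_{L^N(B_r)}=O(r^b).
\]
Since $A(0)=I$, we have $|\Delta u_i-Lu_i|\leq C(|x||D^2u_i|+|\nabla u_i|)$, and so $\|\Delta u_i\|_{L^N(B_r)}=O(r^b)$. Lemma \ref{l:expansion} yields
\[
u_i=Q_i+O(|x|^{b+1})=Q_i+O\big(|x|^{\ell_i+1/2}\big),
\]
where $Q_i$ is a harmonic polynomial of degree less than $b+1$. As $u_i=O(|x|^b)$, either $Q_i=0$ or $Q_i$ is homogeneous, of degree equal to the least integer not smaller than $\ell_i$.

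Suppose that, for every $i$, either $Q_i=0$ or $\ell_i\notin\N$. Then $u_i=O(|x|^{\ell_i+\e})$ for some $\e>0$ and all $i$. Hence $M(r)=O(r^{\gamma+\e})$, which contradicts \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asym}]
Let $\mathcal O$ be the interior of $\{\bu=0\}$. At every zero of $\bu$ outside $\mathcal O$, the conclusion follows from Lemma \ref{l:blowup} by undoing the affine change of variables. It remains to show that $\mathcal O$ is empty.

Suppose it is not. Since $\Omega$ is connected and $\mathcal O\neq\Omega$, there is a point $y\in\Omega\cap\partial\mathcal O$. Take $z\in\mathcal O$ with $|z-y|<\frac12\mathop{\rm dist}(y,\partial\Omega)$. The largest ball with centre $z$ contained in $\mathcal O$ has on its boundary a point $x_1\in\Omega\setminus\mathcal O$, and $\bu(x_1)=0$. Hence, for some $i$ and $\ell$, the functions $\lambda^{-\ell}u_i(x_1+\lambda x)$ converge to a polynomial $P\not\equiv0$ as $\lambda\to0^+$. But $u_i$ vanishes in the ball, so $P$ vanishes on an open half-space, a contradiction.
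\end{proof}

\begin{proof}[Proof of Theorem \ref{t:profiles}]
Let $x_0=0$. By Theorem \ref{t:asym} we may assume, after exchanging the components if necessary, that $u=P+O(|x|^{\ell+1/2})$. Then
\begin{equation}\label{eq:source}
-\Delta v=|P|^{q-1}P+O\big(|x|^{q\ell+\e_0}\big),\qquad\e_0=\tfrac12\min\{q,1\}.
\end{equation}
Let $g$ be the restriction of $|P|^{q-1}P$ to $\mathbb S^{N-1}$; it is H\"older continuous. If $d\in\N$, let $-(2d+N-2)Y$ be the orthogonal projection of $g$ onto the spherical harmonics of degree $d$. Otherwise let $Y=0$. By the Fredholm alternative and Schauder theory, there exists $\Psi\in C^2(\mathbb S^{N-1})$ such that
\[
-\Delta_{\mathbb S^{N-1}}\Psi-d(d+N-2)\Psi=g+(2d+N-2)Y .
\]
The corresponding function $W$ is of class $C^2$, because $d>2$, and a computation in polar coordinates gives $-\Delta W=|P|^{q-1}P$.

Choose $\e\in(0,\e_0]$ such that $(d,d+\e]$ contains no integer. By \eqref{eq:source} and Lemma \ref{l:expansion}, $v-W=Q+O(|x|^{d+\e})$ for a harmonic polynomial $Q$ of degree at most $d$. The part of $Q$ of degree $d$, if present, can be included in $\Psi$.
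\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sucp}]
Since $u\in C^2$ vanishes to infinite order at $x_0$, we have $u(x_0)=\Delta u(x_0)=0$, and hence $v(x_0)=0$. If $(u,v)\not\equiv(0,0)$, Theorem \ref{t:profiles} applies. One component is asymptotic to $P\not\equiv0$. The other one is not $o(|x-x_0|^d)$, because $W\not\equiv0$ and $Q$ has degree less than $d$. Thus neither component vanishes to infinite order at $x_0$, a contradiction. The argument for $v$ is the same.
\end{proof}

\section{Applications to nodal sets and boundary value problems}\label{s:appl}

The proof of part (i) of Theorem \ref{t:nodal} follows the method of Han \cite{Han}.

\begin{proof}[Proof of Theorem \ref{t:nodal}]
(i) By the implicit function theorem, $\{\bu=0\}\setminus\cS$ is covered by countably many $C^1$ hypersurfaces. So it is enough to consider $\cS$, where the degree in Theorem \ref{t:asym} is at least $2$.

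For integers $1\leq i\leq k$, $\ell\geq2$ and $j\geq1$, let $\cS_{i,\ell,j}$ be the set of points $x_0\in\cS$ at which the conclusion of Theorem \ref{t:asym} holds with these $i$ and $\ell$, and for which
\[
|u_i(x)|\leq j|x-x_0|^\ell\quad\text{for all $x\in\Omega$ with }|x-x_0|\leq1/j .
\]
These sets cover $\cS$. Fix $x_0\in\cS_{i,\ell,j}$, with polynomial $P$. Let $x_n\in\cS_{i,\ell,j}\setminus\{x_0\}$ be such that $t_n=|x_n-x_0|\to0$ and $(x_n-x_0)/t_n\to e$. Passing to the limit in
\[
t_n^{-\ell}|u_i(x_0+t_nx)|\leq j\,\big|x-t_n^{-1}(x_n-x_0)\big|^\ell
\]
we get $|P(x)|\leq j|x-e|^\ell$ for all $x$. Thus the polynomial $P(e+\cdot\,)$ coincides with its part of degree $\ell$, which is $P$, and therefore $\partial_eP=0$. The space $\{e:\partial_eP=0\}$ has dimension at most $N-2$, because a solution to $\dive(A(x_0)\nabla P)=0$ depending on a single variable is affine.

Consequently there are an $(N-2)$-dimensional subspace $\Pi$, which can be taken from a fixed finite family, and an integer $n\geq1$, such that
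\[
\mathop{\rm dist}(x-x_0,\Pi)\leq\tfrac12|x-x_0|\quad\text{for all $x\in\cS_{i,\ell,j}$ with }|x-x_0|<1/n .
\]
We group the points $x_0$ according to $\Pi$ and $n$, and cut each group into countably many pieces of diameter less than $1/n$. On each piece the orthogonal projection onto $\Pi$ has a Lipschitz inverse. This proves (i).

(ii) By (i) it suffices to consider $\{u=0,\ v\neq0\}$. At a point of this set $\Delta u\neq0$. So either $\nabla u\neq0$, or the point belongs to one of the $C^1$ hypersurfaces $\{\partial_ju=0,\ \partial_{jj}u\neq0\}$. The set $\{v=0\}$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
Near a point of $\Gamma$ we use normal coordinates $y=(y',y_N)$, where $y_N$ is the distance from $\Gamma$. They are of class $C^2$. The Euclidean metric becomes $g(y)+dy_N^2$, with $g$ an $(N-1)\times(N-1)$ matrix of class $C^1$. In $\{y_N>0\}$, system \eqref{eq:LE} takes the form
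\[
-\dive(A\nabla u)=\sqrt{\det g}\;|v|^{p-1}v,\qquad-\dive(A\nabla v)=\sqrt{\det g}\;|u|^{q-1}u,
\]
where $A=\sqrt{\det g}\,\mathop{\rm diag}(g^{-1},1)$.

We extend $A$ evenly in $y_N$, obtaining a Lipschitz matrix. We extend each of $u,v$ oddly if it satisfies the Dirichlet condition, and evenly if it satisfies the Neumann condition. The extensions are of class $C^1$ and $A$ is block diagonal, so they solve \eqref{eq:system} in a ball, with $k=2$, $p_1=p$ and $p_2=q$. By Theorem \ref{t:sucp} they are not both identically zero.

The first assertion now follows from Theorem \ref{t:asym}. For the second one, recall that the tangential gradient of a $C^1$ function on $\Gamma$ vanishes almost everywhere on its zero set. Hence, up to a set of zero surface measure, the set in the statement is locally contained in the set $\cS$ of the extended pair. The latter is $(N-2)$-rectifiable by Theorem \ref{t:nodal}(i).
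\end{proof}

\end{document}
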